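\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Prob}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wh}{\widehat}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}

\title{Horton and Tokunaga laws for level set trees\\
of Markov chains without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Horton law describes how the number of branches of a tree decays with
their order, and the Tokunaga coefficients describe how branches of
different orders merge. Zaliapin and Kovchegov showed that the level set
tree of a symmetric homogeneous Markov chain (a symmetric random walk) has
Horton exponent $4$ and Tokunaga coefficients $2^{k-1}$. We remove the
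symmetry assumption. If the rescaled chain converges to a strictly stable
law with positivity parameter $\rho\in(0,1)$, then at high orders the Horton
ratios converge to the root $R$ of $R^{-\rho}+R^{\rho-1}=1$, and the Tokunaga
coefficients converge to $R^{\rho k-1}+R^{(1-\rho)k-1}$. Every exponent
$R\ge4$ occurs. A chain with finite variance obeys the geometric Horton law
if and only if its jumps are centered, and then $R=4$. We also prove that the
iterated local minima converge to a distributionally self-similar chain
that depends only on the stable limit.
\end{abstract}

\section{Introduction and motivation}

River networks and many other branching systems are compared through two
statistics that originate in hydrology \cite{Horton,Strahler,Tok}. The
{\it Horton exponent} $R$ is the factor by which the number of branches drops
from one order to the next. The {\it Tokunaga coefficient} $T_k$ is the
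average number of side branches that a branch receives from $k$ orders below
its own. For the critical binary Galton--Watson tree, $R=4$ and
$T_k=2^{k-1}$; see Burd {\it et al.} \cite{BWW}.

Zaliapin and Kovchegov \cite{ZK} found the same values for the level set tree
of every symmetric homogeneous Markov chain with continuous jumps. They later
showed that the tree of a positive excursion of such a chain has exactly the
critical binary Galton--Watson shape \cite{KZsurvey}. Both results depend on
the symmetry of the jumps, which leaves a question:
{\it what branching laws does an asymmetric chain obey?} The answers known
to us concern families in which the law of the iterated local minima can be
computed. These are the chains with two-sided exponential jumps
\cite[Theorem 5]{ZK} and the lattice walks with two-sided geometric jumps
\cite{HLM,CJ}.

More is known for Galton--Watson trees. Kovchegov and Zaliapin \cite{KZigw}
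described the attractors of critical Galton--Watson trees under pruning, and
computed their Horton and Tokunaga statistics. The order of a large
conditioned tree was found by Brandenberger {\it et al.} \cite{BDR} for
finite offspring variance, and by Khanfir \cite{Khanfir} in stable domains of
attraction. In that setting the law of the order obeys a scalar recursion.
For an asymmetric chain, the shape of a subtree depends on the displacement
of the corresponding piece of trajectory, and the recursion acts on measures.

This paper answers the question for all chains with atomless jumps that are
attracted to a strictly stable law. The main result,
Theorem~\ref{main}, shows that the branching laws at high orders depend only
on $\rho=\lim\Prob(X_n>0)$, and gives them explicitly. Theorem~\ref{fv}
sharpens it for finite variance, and Theorem~\ref{dss} identifies the
attractors of pruning.

The proof starts from the Wiener--Hopf factorization, with paths sorted by
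their Horton--Strahler order. This gives a two-type, measure-valued analogue
of the recursion of Flajolet {\it et al.} \cite{FRV} for binary trees. The
main step is to show that the scaling limit of this recursion has only one
two-sided orbit, up to dilation. Here we borrow two ideas from elliptic
equations: an infimum of solutions is a supersolution, as in Perron's method,
and a solution can be compared with its images under a symmetry group, as in
the sliding method \cite{BN}.

Section~\ref{trees} introduces the trees and chains and quotes the facts we
need from fluctuation theory. Section~\ref{SS} defines the branching laws.
The main results are stated in Sect.~\ref{results}, and Sect.~\ref{chains}
treats self-similar chains and examples. All proofs are in
Sect.~\ref{proofs}. Section~\ref{disc} discusses what remains open.

\section{Trees and chains}
\label{trees}

For a finite measure $\mu$ on $\mathbb R$, we write $|\mu|$ for its mass and
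$\wh\mu(\theta)=\int e^{i\theta x}\mu(dx)$.

\subsection{Level set trees}
Let $X_1,\dots,X_N$ be distinct numbers, interpolated linearly. The
{\it level set tree} records how the components of $\{t:X_t\ge h\}$ merge as
$h$ decreases. It is a rooted binary tree. Its leaves are the local maxima,
including those at the boundary, and its branching vertices are the internal
local minima.

\subsection{Homogeneous Markov chains}
A {\it homogeneous Markov chain} (HMC) with kernel $K$ is a sequence $X_k$,
$k\in\mathbb Z$, with $X_0=0$ and independent increments of law $K$. Let
$K^+$ and $K^-$ be the restrictions of $K$ to $(0,\infty)$ and $(-\infty,0)$.
{\it Throughout, $K$ has no atoms and $K^\pm\ne0$.} In particular, the values
$X_k$ are a.s.\ distinct.

Passing from a sequence to its local minima removes the leaves of the level
set tree, and is called {\it pruning} \cite{ZK}. Consecutive local minima are
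separated by a run of upward jumps followed by a run of downward jumps. Hence
the chain pruned $r$ times is an HMC with kernel $K_r$, where
\begin{equation}\label{Kr}
K_0=K,\qquad K_{r+1}=\sum_{m,n\ge1}(K_r^+)^{*m}*(K_r^-)^{*n}.
\end{equation}
We set
\[
p_r=|K_r^+|,\qquad q_r=1-p_r,\qquad \nu_r=\prod_{j=0}^{r-1}p_jq_j\le4^{-r}.
\]

We say that an HMC is {\it $(\alpha,\rho)$-attracted} if, for some constants
$c_n>0$, the variables $X_n/c_n$ converge in law to a nondegenerate strictly
stable variable $Z$ of index $\alpha\in(0,2]$ with
$\rho=\Prob(Z>0)\in(0,1)$. Then $\Prob(X_n>0)\to\rho$. Every centered chain
with finite variance is $(2,1/2)$-attracted.

\subsection{Ladder variables}
Let $\tau^\pm=\inf\{n\ge1:\pm X_n>0\}$, let $\chi^\pm$ be the possibly
defective law of $X_{\tau^\pm}$, and put
\[
\kappa^\pm(s)=1-\E\big[(1-s)^{\tau^\pm};\,\tau^\pm<\infty\big],\qquad 0<s<1.
\]

\begin{thm}\label{classical}
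{\rm\cite[XII.7, XVIII.3, XVIII.5]{Feller}, \cite[Sect.~8.9]{BGT}}
\begin{itemize}
\item[(i)] $\kappa^+(s)\kappa^-(s)=s$ and
$(1-\wh\chi^+)(1-\wh\chi^-)=1-\wh K$.
\item[(ii)] If $\Prob(X_n>0)\to\rho\in[0,1]$, then $\kappa^+$ and $\kappa^-$
vary regularly at $0$ with indices $\rho$ and $1-\rho$. In particular,
$|\chi^\pm|=1$ when $0<\rho<1$.
\item[(iii)] If $\E X_1=0$ and $\E X_1^2<\infty$, then $\chi^\pm$ have finite
means.
\end{itemize}
\end{thm}

The next statement is the convergence of the ladder heights of the chain to
those of the stable process, written in terms of characteristic exponents and
L\'evy measures.

\begin{thm}\label{ladder}
{\rm\cite[Theorem 3.2]{GOT}, \cite[Theorem 1, Lemma 2]{CD},
\cite[Chap.~VIII]{Bertoin}}
For an $(\alpha,\rho)$-attracted chain put $\beta_+=\alpha\rho$ and
$\beta_-=\alpha(1-\rho)$; both lie in $(0,1]$. There are constants $w_\pm>0$,
determined by the law of $Z$, such that for all $\theta\in\mathbb R$ and $y>0$,
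\[
\frac{1-\wh\chi^\pm(\theta/c_n)}{\kappa^\pm(1/n)}\to
\Psi^\pm(\theta):=w_\pm(\mp i\theta)^{\beta_\pm},\qquad
\frac{\chi^\pm\{|x|>c_ny\}}{\kappa^\pm(1/n)}\to\Lambda^\pm\{|x|>y\}.
\]
If $\beta_\pm<1$, then $\Lambda^\pm$ is a positive multiple of
$|x|^{-1-\beta_\pm}dx$ on $\{\pm x>0\}$, and
$\Psi^\pm(\theta)=\int(1-e^{i\theta x})\Lambda^\pm(dx)$. If $\beta_\pm=1$,
then $\Lambda^\pm=0$.
\end{thm}

\section{Self-similar trees}
\label{SS}

\subsection{Horton--Strahler ordering and Tokunaga indexing}
Leaves have order $1$. A vertex whose children have orders $i$ and $j$ has
order
\begin{equation}\label{HS}
\max(i,j)+{\bf 1}_{\{i=j\}}.
\end{equation}
A {\it branch} is a maximal connected set of vertices of equal order. For the
level set tree of $X_1,\dots,X_N$, let $\Omega(N)$ be the order of the root
and $N_r$ the number of branches of order $r$. For $i<j$, let $N_{ij}$ be the
number of vertices with one child of order $i$ and one of order $j$. The
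{\it Tokunaga index} is $T_{ij}=N_{ij}/N_j$.

\subsection{Horton laws}
Proposition~\ref{exact} below shows that $N_r/N\to\nu_r$ a.s. As in
\cite{KZking,KZsurvey}, we distinguish the {\it root}, {\it ratio} and
{\it geometric} Horton laws with a finite exponent $R$. They state,
respectively, that as $r\to\infty$,
\[
\nu_r^{-1/r}\to R,\qquad \nu_r/\nu_{r+1}\to R,\qquad
R^r\nu_r\to{\rm const}\in(0,\infty).
\]
Each law implies the one before it.

\subsection{Tokunaga self-similarity}
Proposition~\ref{exact} also shows that $T_{ij}$ has an a.s.\ limit
$\overline T_{ij}$ as $N\to\infty$. We call the tree {\it asymptotically
self-similar} if $T_k=\lim_{i\to\infty}\overline T_{i(i+k)}$ exists for all
$k\ge1$. It is {\it asymptotically Tokunaga} with parameters $(a,c)$ if, in
addition, $T_k=ac^{k-1}$. For symmetric chains no limit in the order is
needed.

\begin{thm}\label{ZKthm}{\rm\cite[Theorem 4]{ZK}}
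If $K$ is symmetric, then almost surely $N_r/N\to4^{-r}$,
$T_{i(i+k)}\to2^{k-1}$ and $\Omega(N)\to\infty$ as $N\to\infty$.
\end{thm}

\section{Main results}
\label{results}

We first express the branching statistics of an arbitrary chain through the
sequence $p_r$.

\begin{prop}\label{exact}
For every HMC, $r\ge1$ and $1\le i<j$, almost surely as $N\to\infty$,
\begin{equation}\label{Tij}
\frac{N_r}{N}\to\nu_r,\qquad
T_{ij}\to\overline T_{ij}=
\frac{p_i\,q_j}{q_i\cdots q_{j-1}}+\frac{q_i\,p_j}{p_i\cdots p_{j-1}}.
\end{equation}
Moreover, $\|N_r-N\nu_r\|_{L^2}\le\sqrt{N\nu_r}+2$ for all $N$ and $r$.
\end{prop}

For a symmetric kernel all $p_r$ equal $1/2$, and \eqref{Tij} reduces to
Theorem~\ref{ZKthm}. In general the difficulty is to find the behavior of
$p_r$. For $0<\rho<1$, let $R(\rho)$ be the unique positive root of
\begin{equation}\label{R}
R^{-\rho}+R^{\rho-1}=1,
\end{equation}
and set $R(0)=R(1)=\infty$. The left side of \eqref{R} is at least
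$2R^{-1/2}$. Hence $R(\rho)\ge4$, with equality only at $\rho=1/2$.

\begin{thm}[{\bf Horton and Tokunaga laws}]\label{main}
Let $X_k$ be an $(\alpha,\rho)$-attracted HMC and let $R=R(\rho)$. Then
$p_r\to R^{\rho-1}$, and the following statements hold.
\begin{itemize}
\item[(a)] The level set tree obeys the ratio Horton law:
\[
\lim_{r\to\infty}\lim_{N\to\infty}\frac{N_r}{N_{r+1}}=R\quad\text{a.s.}
\]
Also, $N_r/N_{r+1}\to R$ in probability whenever $r,N\to\infty$ with
$N\nu_r\to\infty$.
\item[(b)] The tree is asymptotically self-similar, with
\begin{equation}\label{Tk}
T_k=R^{\rho k-1}+R^{(1-\rho)k-1},\qquad k\ge1.
\end{equation}
It is asymptotically Tokunaga if and only if $\rho=1/2$, and then
$(a,c)=(1,2)$.
\item[(c)] $\Omega(N)/\ln N\to1/\ln R$ almost surely.
\end{itemize}
\end{thm}

One inequality needs no scaling limit. It also covers the cases
$\rho\in\{0,1\}$, in which no Horton law holds.

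\begin{prop}\label{lower}
If $\Prob(X_n>0)\to\rho\in[0,1]$, then
$\liminf_{r\to\infty}\nu_r^{-1/r}\ge R(\rho)$.
\end{prop}

For chains with finite variance we obtain the strongest form of the Horton
law, together with a converse.

\begin{thm}[{\bf Finite variance}]\label{fv}
Let $X_k$ be an HMC with $\E X_1^2<\infty$. If $\E X_1=0$, then
$\sum_r|p_r-1/2|<\infty$, and $4^r\nu_r$ converges to a limit in $(0,1]$.
If $\E X_1\ne0$, then $\nu_r^{-1/r}\to\infty$.
\end{thm}

\section{Self-similar chains}
\label{chains}

\subsection{Distributional self-similarity}
A kernel is {\it distributionally self-similar} with factor $t$ if one step of
\eqref{Kr} maps it to its image under $x\mapsto tx$. The example given in
\cite{ZK} is the symmetric two-sided exponential (Laplace) kernel, with
$t=2$. The next theorem places it in a two-parameter family of attractors.

\begin{thm}\label{dss}
Let $X_k$ be an $(\alpha,\rho)$-attracted HMC. There are constants $d_r>0$
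such that the image of $K_r$ under $x\mapsto x/d_r$ converges weakly to an
atomless kernel $K_{\alpha,\rho}$, which up to scale depends only on
$(\alpha,\rho)$. This kernel is distributionally self-similar with factor
$R(\rho)^{1/\alpha}$. For $\alpha=2$ it is the Laplace kernel.
\end{thm}

Starting from a symmetric stable kernel, we see that $K_{\alpha,1/2}$ is
symmetric and has factor $4^{1/\alpha}$. The assertion in
\cite[Proposition 5]{ZK} that the factor of a symmetric kernel must be $2$
should therefore be read with a finite variance hypothesis.

\subsection{Examples and comparison with Galton--Watson trees}
Let the jumps be standard Cauchy variables shifted by a constant $m$. Then
$X_n/n$ has the law of $X_1$, and $\rho=1/2+\pi^{-1}\arctan m$. As $m$ ranges
over $[0,\infty)$, the Horton exponent takes every value in $[4,\infty)$.

Next let the jumps be centered, spectrally positive and stable, with index
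$\alpha\in(1,2)$. Then $\rho=1-1/\alpha$. For $\alpha=3/2$, equation
\eqref{R} says that $R^{1/3}$ is the golden ratio $\varphi$, so
\[
R=2+\sqrt5\approx4.236,\qquad T_k=\varphi^{k-3}+\varphi^{2k-3}.
\]
The invariant Galton--Watson tree of index $\alpha$ has exponent
$(\alpha/(\alpha-1))^\alpha$ \cite{KZigw}, which is $3\sqrt3\approx5.196$ for
$\alpha=3/2$. The two families of branching laws are thus different.

\section{Terminology and proofs}
\label{proofs}

\subsection{Arches: Definitions and terminology}

The {\it Cartesian tree} \cite{Vui} of a finite sequence of distinct numbers
is defined recursively. The empty sequence gives a single vertex, to which we
assign order $0$. Otherwise the root is the position of the smallest entry,
and its two subtrees are the Cartesian trees of the parts to its left and
right. Orders are computed by \eqref{HS}, and the order of a sequence is that
of its root. The subtree at a position $k$ is the Cartesian tree of the
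{\it block} of $k$, the maximal interval around $k$ on which the sequence is
at least $X_k$. We say that $k$ has {\it type} $(i,j)$ if its left and right
children have orders $i$ and $j$.

Local maxima have type $(0,0)$, and internal local minima have $i,j\ge1$. Any
other position has exactly one child of order $0$ and inherits the order of
its other child. Deleting the vertices of order $0$ and suppressing the
single-child vertices thus produces the level set tree, with unchanged
orders. So $N_r$ counts the positions of type $(r-1,r-1)$, and $N_{ij}$
counts those of type $(i,j)$ or $(j,i)$.

An integer interval $[l,m]$, $l<m$, is an {\it arch} if $X_k>\max(X_l,X_m)$
for all $l<k<m$. It is {\it rising} if $X_m>X_l$ and {\it falling} otherwise.
Its order is that of $X_{l+1},\dots,X_{m-1}$, so single steps are the arches
of order $0$. A longer arch splits at its lowest interior point, the
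{\it pivot}, into a rising arch followed by a falling arch. Conversely, a
rising arch followed by a falling arch is always an arch, with pivot at the
junction. An arch is determined by its pivot, since its interior is the block
of the pivot.

For $r\ge0$ and $0\le z\le1$, define
\[
A_r^+(z,\theta)=\sum_{n\ge1}z^n\,
\E\big[e^{i\theta X_n};\ [0,n]\text{ is a rising arch of order }r\big],
\]
and define $A_r^-$ in the same way with falling arches. The interval $[0,n]$
is a falling arch exactly when $\tau^-=n$. It is a rising arch exactly when
$\tau^+=n$ for the chain with its first $n$ increments reversed. Therefore
\begin{equation}\label{dual}
\sum_{r\ge0}A_r^\pm(z,\theta)=
\E\big[z^{\tau^\pm}e^{i\theta X_{\tau^\pm}};\,\tau^\pm<\infty\big].
\end{equation}
Let $\chi_r^\pm$ be the measure with Fourier transform $A_r^\pm(1,\cdot)$, so
that $\sum_r\chi_r^\pm=\chi^\pm$. Finally, put
\[
P_r^\pm=1-\sum_{j<r}A_j^\pm,\qquad a_r^\pm=A_r^\pm(1,0),\qquad
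b_r^\pm=P_r^\pm(1,0).
\]

\subsection{Proofs for general chains}

\begin{lem}\label{WH}
For all $r\ge0$,
\begin{equation}\label{WH1}
P_{r+1}^+P_{r+1}^-=1-z\wh K+A_r^+A_r^-,
\end{equation}
or equivalently
\begin{equation}\label{WH2}
P_{r+1}^+P_r^-+P_r^+P_{r+1}^--P_r^+P_r^-=1-z\wh K.
\end{equation}
At $z=1$ we have $1-\wh K_r=(1-\wh K)/(P_r^+P_r^-)$. Furthermore,
\begin{equation}\label{masses}
a_r^+=p_rb_r^+,\quad a_r^-=q_rb_r^-,\quad
b_{r+1}^+=q_rb_r^+,\quad b_{r+1}^-=p_rb_r^-,
\end{equation}
and hence $\nu_{r+1}=b_{r+1}^+b_{r+1}^-=a_r^+a_r^-$.
\end{lem}

\pf{Proof of Lemma~\ref{WH}:}
An arch of order at most $r$ is either a single step, or a rising arch
followed by a falling arch, with both orders at most $r$ and not both equal
to $r$. By independence of the increments,
\[
(1-P_{r+1}^+)+(1-P_{r+1}^-)=z\wh K+(1-P_{r+1}^+)(1-P_{r+1}^-)-A_r^+A_r^-.
\]
This is \eqref{WH1}. Substituting $A_r^\pm=P_r^\pm-P_{r+1}^\pm$ gives
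\eqref{WH2}.

Now set $z=1$. We prove by induction that $b_r^\pm>0$ and
$1-\wh K_r=(1-\wh K)/(P_r^+P_r^-)$. This is clear for $r=0$; assume it for
$r$. Expanding $1/P_r^\pm$ in a geometric series shows that $A_r^\pm/P_r^\pm$
is the transform of a finite measure on $\{\pm x>0\}$. Dividing \eqref{WH2}
by $P_r^+P_r^-$ shows that these two measures add up to $K_r$. Hence
$A_r^\pm=P_r^\pm\wh K_r^\pm$ and $P_{r+1}^\pm=P_r^\pm(1-\wh K_r^\pm)$.
At $\theta=0$ this gives \eqref{masses} and $b_{r+1}^\pm>0$. Finally,
\eqref{Kr} is equivalent to
\begin{equation}\label{Krec}
1-\wh K_{r+1}=\frac{1-\wh K_r}{(1-\wh K_r^+)(1-\wh K_r^-)},
\end{equation}
which completes the induction.
\qed

\pf{Proof of Proposition~\ref{exact}:}
Fix $i,j\ge0$. Let $F_k$ be the event that, in the two-sided chain, a rising
arch of order $i$ ends at $k$ and a falling arch of order $j$ starts at $k$.
Then $\Prob(F_k)=a_i^+a_j^-$. By the ergodic theorem, this is the a.s.\
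frequency of the events $F_k$.

We compare $F_k$ with the event that $k$ has type $(i,j)$ in
$X_1,\dots,X_N$. Put $s=\max(i,j)+2$, and suppose that each of $[1,k-1]$ and
$[k+1,N]$ contains an arch of order $s$. Under either event the corresponding
block of $k$ has order less than $s$, so it contains neither of these arches.
Thus $[1,N]$ contains a point lower than $X_k$ on each side of $k$, and both
events hold. Since $a_s^+>0$, arches of order $s$ and of some fixed length
occur with positive frequency. The supposition therefore fails for only
$o(N)$ values of $k$, almost surely. We conclude that
\[
N_r/N\to a_{r-1}^+a_{r-1}^-=\nu_r,\qquad
T_{ij}\to\frac{a_i^+a_j^-+a_j^+a_i^-}{b_j^+b_j^-},
\]
and \eqref{Tij} follows from \eqref{masses}.

For the $L^2$ bound, let $W=W(N,r)$ be the number of arches in $[1,N]$ whose
pivot has type $(r-1,r-1)$. Of two positions of this type, neither descends
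from the other, so their blocks are separated by their last common ancestor.
At most two of these blocks contain $1$ or $N$. Hence
\begin{equation}\label{W1}
W\le N_r\le W+2.
\end{equation}
For the same reason, two arches counted by $W$ share no increment. Write $W$
as a sum of indicators over intervals. Two of these indicators are
independent if the intervals share no increment, and have zero product
otherwise. Thus ${\sf Var}\,W\le\E W$.

Let $u_n$ be the probability that $[0,n]$ is an arch with pivot of type
$(r-1,r-1)$. Then $\sum_nu_n=\nu_r$. Since $P_r^\pm(z,0)\ge b_r^\pm$,
identity \eqref{WH1} gives $\sum_nu_nz^n\ge\nu_r-(1-z)$. Letting
$z\uparrow1$, we find $\sum_nnu_n\le1$. As $\E W=\sum_n(N-n)_+u_n$, we obtain
\begin{equation}\label{W2}
N\nu_r-1\le\E W\le N\nu_r,\qquad{\sf Var}\,W\le\E W.
\end{equation}
The stated bound follows from \eqref{W1} and \eqref{W2}.
\qed

\begin{lem}\label{apriori}
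For all $r\ge1$,
\[
\tfrac12\kappa^\pm(\nu_r)\le b_r^\pm\le2\kappa^\pm(\nu_r).
\]
If $\Prob(X_n>0)\to\rho\in(0,1)$, then $\inf_rp_rq_r>0$.
\end{lem}

\pf{Proof of Lemma~\ref{apriori}:}
At $z=1-\nu_r$ and $\theta=0$, identity \eqref{WH1} gives
$P_r^+P_r^-\le\nu_r+a_{r-1}^+a_{r-1}^-=2b_r^+b_r^-$. Since
$P_r^\mp\ge b_r^\mp$, we get $P_r^\pm\le2b_r^\pm$. By \eqref{dual},
$\kappa^\pm(\nu_r)\le P_r^\pm\le2b_r^\pm$. The other inequality follows from
$\kappa^+(\nu_r)\kappa^-(\nu_r)=\nu_r=b_r^+b_r^-$.

Let $0<\delta<\min(\rho,1-\rho)$. By Potter's bound
\cite[Theorem 1.5.6]{BGT}, $\kappa^\pm(ts)\le2t^\delta\kappa^\pm(s)$ for all
$t\le1$ and all small $s$. Hence, for large $r$,
\[
q_r=\frac{b_{r+1}^+}{b_r^+}\le\frac{4\kappa^+(p_rq_r\nu_r)}{\kappa^+(\nu_r)}
\le8(p_rq_r)^\delta.
\]
The same bound holds for $p_r$, so $1\le16(p_rq_r)^\delta$.
\qed

\pf{Proof of Proposition~\ref{lower}:}
By \eqref{masses}, $(b_r^+)^{1/r}$ and $(b_r^-)^{1/r}$ are the geometric means
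of $q_0,\dots,q_{r-1}$ and of $p_0,\dots,p_{r-1}$. Their sum is therefore at
most $1$. By Lemma~\ref{apriori} and regular variation,
$\ln b_r^+/\ln\nu_r\to\rho$ and $\ln b_r^-/\ln\nu_r\to1-\rho$. So every finite
limit point $x$ of $\nu_r^{-1/r}$ satisfies $x^{-\rho}+x^{\rho-1}\le1$. This
means $x\ge R(\rho)$ if $0<\rho<1$, and is impossible if $\rho\in\{0,1\}$.
\qed

\pf{Proof of Theorem~\ref{fv}:}
If $\E X_1\ne0$, apply Proposition~\ref{lower} with $\rho\in\{0,1\}$. Suppose
that $\E X_1=0$. Put $h_r^\pm=\int|x|\,\chi_r^\pm(dx)$ and
$H_r^\pm=\sum_{j\le r}h_j^\pm$. By Theorem~\ref{classical}(iii),
$\sum_rh_r^\pm<\infty$. Differentiating \eqref{WH1} in $\theta$ at $z=1$,
$\theta=0$ gives
\[
b_{r+1}^+H_r^--b_{r+1}^-H_r^+=a_r^-h_r^+-a_r^+h_r^-.
\]
By \eqref{masses}, this is the same as
\[
\frac{b_{r+1}^+}{b_{r+1}^-}=
\frac{H_r^++(q_r/p_r)\,h_r^+}{H_r^-+(p_r/q_r)\,h_r^-}.
\]
The ratios $q_r/p_r$ and $p_r/q_r$ are bounded, by Lemma~\ref{apriori} with
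$\rho=1/2$. So the numerator and denominator on the right are sequences of
bounded variation, bounded below by $h_0^\pm>0$. Hence $\ln(b_r^+/b_r^-)$ has
bounded variation. Its increments are $\ln(q_r/p_r)$, so
$\sum_r|p_r-q_r|<\infty$. It follows that
$4^r\nu_r=\prod_{j<r}\big(1-(p_j-q_j)^2\big)$ has a limit in $(0,1]$.
\qed

\subsection{Orbits of the limiting recursion}

From now on the chain is $(\alpha,\rho)$-attracted, and
\[
R=R(\rho),\qquad p=R^{\rho-1},\qquad q=R^{-\rho}=1-p,\qquad t_*=R^{1/\alpha}.
\]
Note that $p$ is the only solution of $(1-x)^{1-\rho}=x^\rho$ in $(0,1)$.
The proof of Theorem~\ref{main} rests on three lemmas about the following
objects.

A {\it state} is a pair $Y=(Y^+,Y^-)$ of finite nonnegative measures, on
$[0,\infty)$ and $(-\infty,0]$ respectively, such that $Y^\pm\le\Lambda^\pm$
on $\mathbb R\setminus\{0\}$. Atoms at $0$ are allowed. Inequalities, infima
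and weak limits of states are taken componentwise. The infimum of a family of
measures is the largest measure below all of them. Put
\[
\Pi_Y^\pm=\Psi^\pm+\wh Y^\pm.
\]
The function $\Pi_Y^+-|Y^+|$ is the characteristic exponent of a subordinator
$\xi$. It has the infinite L\'evy measure $(\Lambda^+-Y^+)|_{(0,\infty)}$ if
$\beta_+<1$, and it is a positive drift if $\beta_+=1$. Integrating the law of
$\xi_t$ against $e^{-(M+|Y^+|)t}dt$, and arguing in the same way for $Y^-$, we
obtain the following fact (see \cite[Proposition I.15]{Bertoin} for the
absence of atoms).
\begin{itemize}
\item[(P)] If $M\ge0$ and $M+|Y^\pm|>0$, then $1/(M+\Pi_Y^\pm)$ is the Fourier
transform of a finite nonnegative measure on $\{\pm x>0\}$, which has no atoms
and has unbounded support.
\end{itemize}
For two states $Y$ and $V$, define the function
\begin{align}
\cE(Y,V)&=\Pi_V^+\Pi_Y^-+\Pi_Y^+\Pi_V^--\Pi_Y^+\Pi_Y^--\Psi^+\Psi^-
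\label{E1}\\
&=\Psi^-\wh V^++\Psi^+\wh V^-+\wh V^+\wh Y^-+\wh Y^+\wh V^--\wh Y^+\wh Y^-.
\label{E2}
\end{align}
An {\it orbit} is a sequence $B=(B_k)_{k\in\mathbb Z}$ of states with nonzero
components such that, for all $k$,
\begin{equation}\label{orbit}
B_{k+1}\le B_k,\qquad \cE(B_k,B_{k+1})\equiv0,\qquad
\tfrac12\le|B_k^+|^{1-\rho}\,|B_k^-|^{-\rho}\le2.
\end{equation}
For $t>0$, let $(\sigma_tY)^\pm$ be $t^{-\beta_\pm}$ times the image of $Y^\pm$
under $x\mapsto tx$. This {\it dilation} fixes $\Lambda^\pm$, preserves the
quantity $|Y^+|^{1-\rho}|Y^-|^{-\rho}$, and satisfies
$\Pi^\pm_{\sigma_tY}(\theta)=t^{-\beta_\pm}\Pi_Y^\pm(t\theta)$. So the set of
orbits is invariant under dilations, as well as under shifts of $k$. The
dilation $\sigma_{t_*}$ multiplies $|Y^+|$ by $q$ and $|Y^-|$ by $p$.

\begin{lem}\label{compact}
For $r\ge1$ and $k\ge-r$, put $n=n(r)=\lfloor1/\nu_r\rfloor$ and
\[
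B_k^{(r),\pm}(\cdot)=\frac1{\kappa^\pm(1/n)}\sum_{j\ge r+k}\chi_j^\pm(c_n\,\cdot).
\]
Every sequence of integers $r\to\infty$ has a subsequence along which
$B_k^{(r)}\to B_k$ weakly for all $k$, where $B$ is an orbit.
\end{lem}

\pf{Proof of Lemma~\ref{compact}:}
Fix $k$. Since $|\chi^\pm|=1$, the mass of $B_k^{(r),\pm}$ is
$b_{r+k}^\pm/\kappa^\pm(1/n)$. By Lemma~\ref{apriori}, the number
$t=n\nu_{r+k}$ stays in a compact subset of $(0,\infty)$. By the same lemma
and the uniform convergence theorem for regularly varying functions, the two
masses are within a factor $2+o(1)$ of $t^\rho$ and $t^{1-\rho}$,
respectively. The measures are dominated by
$\chi^\pm(c_n\,\cdot)/\kappa^\pm(1/n)$. By Theorem~\ref{ladder} they are
therefore tight, and their limit points are states.

A diagonal argument gives a subsequence along which all coordinates converge.
The limit is nonincreasing in $k$. The mass estimates show that its components
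are nonzero and satisfy the last condition in \eqref{orbit}. Finally,
$P_r^\pm(1,\cdot)=1-\wh\chi^\pm+\sum_{j\ge r}\wh\chi_j^\pm$, so
\begin{equation}\label{Pconv}
P_{r+k}^\pm(1,\theta/c_n)/\kappa^\pm(1/n)\to\Pi_{B_k}^\pm(\theta).
\end{equation}
Divide \eqref{WH2} by $\kappa^+(1/n)\kappa^-(1/n)$ and use
Theorems~\ref{classical}(i) and~\ref{ladder}. This gives
$\cE(B_k,B_{k+1})\equiv0$.
\qed

\medskip
The next lemma says that an infimum of solutions is a supersolution.

\begin{lem}\label{inf}
Let $(Y_i,V_i)$, $i\in I$, be a nonempty family of pairs of states with
$V_i\le Y_i$ and $\cE(Y_i,V_i)\equiv0$. Put $Y=\inf_iY_i$ and $V=\inf_iV_i$.
Then
\[
|\cE(Y,V)(\theta)|\le\cE(Y,V)(0)\qquad\text{for all }\theta\in\mathbb R.
\]
\end{lem}

\pf{Proof of Lemma~\ref{inf}:}
All the measures have densities with respect to $\delta_0+dx$. So $Y$ and $V$
are limits, in total variation, of infima over an increasing sequence of
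finite subfamilies. We may thus assume that $I$ is finite. Then
$S=\max_iY_i$ is a state.

For $M>0$, use (P) to define measures $g^\pm$ by
$\wh g^\pm=M/(M+\Pi_S^\pm)$. Put
\[
x_i^\pm=g^\pm*V_i^\pm,\qquad y_i^\pm=g^\pm*Y_i^\pm,\qquad
u^\pm=Mg^\pm+g^\pm*S^\pm.
\]
These measures live on the open half-lines. They satisfy
$0\le x_i\le y_i\le u$ and $\Psi^\pm\wh g^\pm=M-\wh u^\pm$. Multiplying
\eqref{E2} by $\wh g^+\wh g^-$ turns the equation $\cE(Y_i,V_i)\equiv0$ into
$M(x_i^++x_i^-)=F(x_i,y_i)$, where
\begin{align*}
F(x,y)&=x^+*(u^--y^-)+(u^+-y^+)*x^-+y^+*y^-\\
&=x^+*u^-+u^+*x^--x^+*x^-+(y^+-x^+)*(y^--x^-).
\end{align*}
On the set $0\le x\le y\le u$, the first expression shows that $F$ is
nondecreasing in $x$, and the second that it is nondecreasing in $y$. With
$x=\min_ix_i$ and $y=\min_iy_i$, we obtain
\[
M(x_i^++x_i^-)\ge F(x,y_i)\ge F(x,y)\qquad\text{for every }i.
\]
Taking the minimum over $i$ on each half-line, we see that
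$M(x^++x^-)-F(x,y)$ is a nonnegative measure. Its Fourier transform is
\begin{equation}\label{EM}
\Psi^-\wh g^-\wh x^++\Psi^+\wh g^+\wh x^-
+\wh x^+\wh y^-+\wh y^+\wh x^--\wh y^+\wh y^-,
\end{equation}
which is therefore bounded in modulus by its value at $0$.

Let $M\to\infty$. Then $\wh g^\pm\to1$, so $g^\pm\to\delta_0$ weakly. We claim
that $y\to Y$ and $x\to V$ weakly. Write $Y_i^+=m_i\delta_0+f_i$, where $f_i$
is absolutely continuous. Then $g^+*f_i\to f_i$ in total variation. Hence, up
to errors that vanish in total variation,
\[
y^+\approx\min_i\,(m_ig^++f_i)\approx\big(\min_im_i\big)\,g^++\min_if_i.
\]
Indeed, the second error is at most
$\sum_if_i([0,\eta])+\max_im_i\cdot g^+((\eta,\infty))$ for every $\eta>0$.
The right side converges weakly to $Y^+$, and the other three measures are
treated identically. So \eqref{EM} converges pointwise to $\cE(Y,V)$, which
proves the lemma.
\qed

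\begin{lem}[{\bf Rigidity}]\label{rigid}
There is a state $C$ such that every term of every orbit is a dilation of $C$.
Moreover, every orbit satisfies $B_{k+1}=\sigma_{t_*}B_k$.
\end{lem}

\pf{Proof of Lemma~\ref{rigid}:}
For an orbit $B$, put $\tilde q_k=|B_{k+1}^+|/|B_k^+|$ and
$\tilde p_k=|B_{k+1}^-|/|B_k^-|$. The equation $\cE(B_k,B_{k+1})(0)=0$ says
that $\tilde p_k+\tilde q_k=1$. By \eqref{orbit},
$\tilde q_k^{\,1-\rho}\tilde p_k^{\,-\rho}\in[1/4,4]$, so $\tilde p_k$ and
$\tilde q_k$ are bounded below by a positive constant depending only on
$\rho$. Define the {\it size} of a state by
\[
G(Y)=|Y^+|^q\,|Y^-|^p.
\]
The function $(1-x)^qx^p$ is maximal at $x=p$. Hence there is $\gamma_0>0$
such that, for all orbits and all $k$,
\begin{equation}\label{G}
\gamma_0\le\frac{G(B_{k+1})}{G(B_k)}\le\gamma:=q^qp^p<1.
\end{equation}
The dilation $\sigma_t$ multiplies $G$ by a negative power of $t$, and
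$\sigma_{t_*}$ multiplies it by exactly $\gamma$.

Let $\cJ$ be the set of orbits with $G(B_0)\ge1$. It is nonempty, by
Lemma~\ref{compact} and dilation invariance. Put
\[
C=\inf_{B\in\cJ}B_0,\qquad D=\inf_{B\in\cJ}B_1\le C.
\]
We will show that the infimum $C$ is attained.

\smallskip
{\it Step 1: $\cE(C,D)\equiv0$.}
For $B\in\cJ$, consider the orbit $B_k'=\sigma_{t_*}B_{k-1}$. By \eqref{G},
$G(B_0')=\gamma G(B_{-1})\ge G(B_0)\ge1$. So $B'\in\cJ$, and
$D\le B_1'=\sigma_{t_*}B_0$. Taking the infimum over $B$ gives
$D\le\sigma_{t_*}C$. Consequently
\[
\cE(C,D)(0)=|D^+||C^-|+|C^+||D^-|-|C^+||C^-|\le(q+p-1)|C^+||C^-|=0.
\]
The claim follows from Lemma~\ref{inf}.

\smallskip
{\it Step 2: if $B\in\cJ$ has $B_1^-=D^-$ or $B_1^+=D^+$, then $B_0=C$.}
For any $B\in\cJ$, put $\Delta_0=B_0-C\ge0$ and $\Delta_1=B_1-D\ge0$.
Subtracting $\cE(C,D)\equiv0$ from $\cE(B_0,B_1)\equiv0$ in the form
\eqref{E2}, we find
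\[
\Pi_{B_0}^-\wh\Delta_1^++\Pi_C^+\wh\Delta_1^-=\wh\mu,\qquad
\mu:=\Delta_0^+*(B_0^--B_1^-)+(C^+-D^+)*\Delta_0^-\ge0.
\]
Let $v$ be the measure on $(-\infty,0)$ with $\wh v=1/\Pi_{B_0}^-$, given by
(P). Then
\begin{equation}\label{lin}
\wh\Delta_1^++\Pi_C^+\,\wh v\,\wh\Delta_1^-=\wh v\,\wh\mu.
\end{equation}
Suppose that $\Delta_1^-=0$. Then $\Delta_1^+=v*\mu$. The left side lives on
$[0,\infty)$, while the support of $v$ is unbounded below. This forces $\mu=0$
and $\Delta_1^+=0$. The measure $B_0^--B_1^-$ has mass
$\tilde q_0|B_0^-|>0$, so $\mu=0$ implies $\Delta_0^+=0$. Then
$C^+-D^+=B_0^+-B_1^+\ne0$, so $\Delta_0^-=0$ as well. The case $\Delta_1^+=0$
follows by exchanging the two signs.

\smallskip
{\it Step 3: some $B\in\cJ$ has $B_1^-=D^-$ or $B_1^+=D^+$.}
Let $\cJ_0$ be the set of orbits with $1\le G(B_0)\le1/\gamma_0$. By
\eqref{G}, every $B\in\cJ$ has a shift $(B_{k+j})_k$, $j\ge0$, in $\cJ_0$.
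Orbits are nonincreasing, so $D=\inf_{B\in\cJ_0}B_1$. For each $k$, the masses
$|B_k^\pm|$ are bounded away from $0$ and $\infty$ on $\cJ_0$, by
\eqref{orbit} and \eqref{G}. The measures are tight because of the bound by
$\Lambda^\pm$. Thus $\cJ_0$ is sequentially compact for weak convergence of
all coordinates.

If $\beta_+=1$, then each $B_1^+$ is a multiple of $\delta_0$. An orbit that
minimizes $|B_1^+|$ over $\cJ_0$ then has $B_1^+=D^+$.

Suppose now that $\beta_+<1$, and let $\lambda$ be the density of $\Lambda^+$.
Let $\psi^\pm$ be the distribution with Fourier transform $\Psi^\pm$. It is
supported in $\{\pm x\ge0\}$ and equals $-\Lambda^\pm$ away from $0$. Each
distribution used below is the sum of a compactly supported distribution and
a finite signed measure. For these, convolution is well defined and
corresponds to multiplication of transforms.

On $(0,\infty)$, write $C^+(dx)=f(x)\lambda(x)\,dx$ with $0\le f\le1$. For
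$t<1$ we have $\sigma_t\cJ\subset\cJ$, and hence $C\le\sigma_tC$. This means
that $f(x)\le f(x/t)$ for a.e.\ $x$. We may therefore take $f$ nondecreasing.
Then
\[
\ell(x)=(1-f(x))\lambda(x)
\]
is nonincreasing, and $\psi^++C^+=-\ell$ on $(0,\infty)$.

We claim that $\ell>0$ everywhere. Otherwise $C^+=\Lambda^+$ on some half-line
$(x_0,\infty)$, $x_0>0$. Choose an orbit with $G(B_1)\ge1$. Then
$C\le B_1\le B_0$, so $\psi^++B_0^+$ and $\psi^++B_1^+$ both vanish on
$(x_0,\infty)$. So do their convolutions with distributions supported in
$(-\infty,0]$. By \eqref{E1}, $\psi^+*\psi^-$ vanishes on $(x_0,\infty)$.
However, for $x>0$,
\[
(\psi^+*\psi^-)(x)=
\begin{cases}
\int\big(\lambda(x-y)-\lambda(x)\big)\Lambda^-(dy),&\beta_-<1,\\
w_-\lambda'(x),&\beta_-=1,
\end{cases}
\]
and this is strictly negative. The claim follows.

For $B\in\cJ_0$, let $m_B=v*\Delta_1^-$, a finite measure on $(-\infty,0)$.
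Read \eqref{lin} as an identity of distributions on $(0,\infty)$, and drop the
nonnegative term $v*\mu$. This gives
\[
\Delta_1^+(dx)\ge\Big(\int\ell(x-y)\,m_B(dy)\Big)dx\ge\iota(B)\,dx
\quad\text{on }(0,1),
\]
where $\iota(B)=\int\ell(1-y)\,m_B(dy)$. The infimum of the measures
$\Delta_1^+$ over $\cJ_0$ is zero, so $\inf_{\cJ_0}\iota=0$. Choose
$B^n\in\cJ_0$ with $\iota(B^n)\to0$ and $B^n\to B\in\cJ_0$. The transforms
$\wh m_{B^n}$ converge pointwise to
$(\wh B_1^--\wh D^-)/\Pi_{B_0}^-=\wh m_B$, so $m_{B^n}\to m_B$ weakly. For
every $y>0$,
\[
m_B\big((-y,\infty)\big)\le\liminf_nm_{B^n}\big((-y,\infty)\big)
\le\liminf_n\frac{\iota(B^n)}{\ell(1+y)}=0.
\]
Thus $m_B=0$, which means that $B_1^-=D^-$.

\smallskip
{\it Step 4: conclusion.}
By Steps 2 and 3, $G(C)\ge1$. Let $B$ be any orbit with $G(B_0)=1$. Then
$B_0\ge C$ and $G(B_0)\le G(C)$. So the masses of $B_0^\pm$ and $C^\pm$ agree,
and $B_0=C$. By shift and dilation invariance, every term of every orbit is a
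dilation of $C$. In particular, $|B_k^+|^{1-\rho}|B_k^-|^{-\rho}$ does not
depend on $k$. Hence $\tilde q_k^{\,1-\rho}=\tilde p_k^{\,\rho}$, which gives
$\tilde p_k=p$. The dilation that maps $B_k$ to $B_{k+1}$ is therefore
$\sigma_{t_*}$.
\qed

\subsection{Proofs for attracted chains}

\pf{Proof of Theorem~\ref{main}: Horton law}

By \eqref{masses}, $p_r=|B_1^{(r),-}|/|B_0^{(r),-}|$. Lemmas~\ref{compact}
and~\ref{rigid} show that every limit point of this sequence equals $p$. So
$p_r\to p$, and $\nu_r/\nu_{r+1}=1/(p_rq_r)\to1/(pq)=R$. The first statement
of (a) now follows from \eqref{Tij}. The second follows from the $L^2$ bound
in Proposition~\ref{exact}, applied to $r$ and $r+1$.
\qed

\pf{Proof of Theorem~\ref{main}: Tokunaga coefficients}

Letting $i\to\infty$ in \eqref{Tij} with $j=i+k$ gives
$T_k=pq\,(q^{-k}+p^{-k})$, which is \eqref{Tk}. We have
$T_1T_3-T_2^2=(p-q)^2/(pq)$. So the sequence can be geometric only if $p=q$,
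that is, if $\rho=1/2$. In that case $T_k=2^{k-1}$.
\qed

\pf{Proof of Theorem~\ref{main}: Order of the tree}

The count $W(N,r)$ is nondecreasing in $N$. If $W(N,r)\ge1$, then
$\Omega(N)\ge r$. If $\Omega(N)\ge r+2$, then $N_r\ge4$, and so $W(N,r)\ge1$
by \eqref{W1}. Fix $\varepsilon\in(0,1)$ and put
$r_m^\pm=\lfloor(1\pm\varepsilon)\log_R2^m\rfloor$. By \eqref{W2} and the
inequalities of Chebyshev and Markov, for large $m$,
\[
\Prob\big(W(2^m,r_m^-)=0\big)\le\frac1{2^m\nu_{r_m^-}-1},\qquad
\Prob\big(W(2^{m+1},r_m^+)\ge1\big)\le2^{m+1}\nu_{r_m^+}.
\]
Both bounds are summable in $m$, since $\nu_r^{-1/r}\to R$. Hence, almost
surely, $r_m^-\le\Omega(N)\le r_m^++1$ for all large $m$ and all
$2^m\le N\le2^{m+1}$. It remains to let $\varepsilon\to0$.
\qed

\pf{Proof of Theorem~\ref{dss}:}
Let $B$ be an orbit, and let $v_k^\pm$ be the measures with transforms
$1/\Pi_{B_k}^\pm$. Put
\[
Q_k^\pm=(B_k^\pm-B_{k+1}^\pm)*v_k^\pm,\qquad Q_k=Q_k^++Q_k^-.
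\]
By (P), $Q_k^\pm$ is an atomless measure on $\{\pm x>0\}$. The definition and
\eqref{E1} give
\begin{equation}\label{Q}
1-\wh Q_k^\pm=\frac{\Pi_{B_{k+1}}^\pm}{\Pi_{B_k}^\pm},\qquad
1-\wh Q_k=\frac{\Psi^+\Psi^-}{\Pi_{B_k}^+\Pi_{B_k}^-}.
\end{equation}
So the $Q_k$ are probability measures that obey the pruning recursion
\eqref{Krec}. By \eqref{Q}, replacing $B_k$ with $\sigma_tB_k$ replaces $Q_k$
with its image under $x\mapsto tx$. Let $K_{\alpha,\rho}$ be the measure $Q_0$
of the orbit with $B_0=C$. By Lemma~\ref{rigid}, it is distributionally
self-similar with factor $t_*$. It is determined by $\Psi^\pm$, hence by the
law of $Z$, and that law is determined by $(\alpha,\rho)$ up to a scale factor
that can be absorbed in $c_n$.

Define $t_r$ by $G(\sigma_{t_r}B_0^{(r)})=1$, and put $d_r=c_{n(r)}/t_r$.
Along a subsequence given by Lemma~\ref{compact}, we have $t_r\to t$, where
$\sigma_tB_0=C$. By Lemma~\ref{WH}, \eqref{Pconv} and \eqref{Q},
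$\wh K_r(\theta/c_{n(r)})\to\wh Q_0(\theta)$. So the image of $K_r$ under
$x\mapsto x/d_r$ converges to $K_{\alpha,\rho}$ along this subsequence, and
therefore along the full sequence.

If $\alpha=2$, then $\beta_\pm=1$ and the measures $B_k^\pm$ are multiples of
$\delta_0$. So $Q_0^\pm$ are exponential measures of mass $1/2$ each. By
\eqref{Q}, $1-\wh Q_0(\theta)=O(\theta^2)$. Thus $Q_0$ is centered, and the two
exponential rates coincide.
\qed

\section{Discussion}
\label{disc}

The values $R=4$ and $T_k=2^{k-1}$ of \cite{ZK} do not require symmetry. At
high orders they hold for every centered chain with finite variance. Among
$(\alpha,\rho)$-attracted chains, they hold exactly when $\rho=1/2$. The index
$\alpha$ affects the spatial scaling of the pruned chain
(Theorem~\ref{dss}), but not the branching laws.

It was noted in \cite{ZK} that observed trees show a wide range of branching
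parameters, while symmetric chains realize only one point. Asymmetric chains
realize every Horton exponent above $4$, but they leave the Tokunaga class in
doing so. The sequence \eqref{Tk} is then a sum of two different geometric
sequences, one for the side branches on the left and one for those on the
right.

Two questions remain. First, the proof of Theorem~\ref{main} uses compactness
and gives no rate of convergence, so for asymmetric chains we obtain the
geometric Horton law only under finite variance. Second, we do not know
whether the condition $\Prob(X_n>0)\to\rho$ alone implies the root Horton law
with exponent $R(\rho)$. Proposition~\ref{lower} gives one of the two
inequalities.

\end{document}
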